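\documentclass[runningheads]{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Pz}{\mathrm{\Pi}_1^0}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\providecommand{\keywords}[1]{\par\addvspace\baselineskip\noindent\textbf{Keywords:}\enspace#1}

\title{The Turing degrees of tilings\\ and of quasiperiodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Turing degrees of tilings and of quasiperiodic tilings}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine which sets of Turing degrees arise as the degrees of all tilings by a finite set of Wang tiles. The nonempty ones are exactly the degree spectra of $\Pz$-classes that contain either the computable degree or every PA degree. In particular, the conjecture of Jeandel and Vanier that a spectrum without the computable degree is upward closed fails even for shifts of finite type. We also characterise the sets of degrees of the quasiperiodic tilings of aperiodic tile sets. Every tile set that tiles the plane has a low quasiperiodic tiling, but some have no computably dominated one. The same example answers a question of Day on almost periodic points.

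\keywords{Wang tiles, Turing degrees, PA degrees, quasiperiodicity, fixed point}
\end{abstract}

\section{Introduction}

Finitely many local rules can force a complicated global structure. Berger \cite{berger} found a set of tiles that covers the plane but never periodically. Myers \cite{myers}, building on work of Hanf \cite{hanf}, found one that covers the plane but never computably. Since then it has been natural to ask exactly how non-computable tilings can be. In terms of Turing degrees, the problem is to describe the possible \emph{spectra} of tile sets, where the spectrum is the set of degrees of all tilings.

The tilings by a given tile set form a $\Pz$-class, and several theorems go in the converse direction. Simpson \cite{simpson} showed that every nonempty $\Pz$-class is Medvedev equivalent to a set of tilings; this determines the possible spectra up to upward closure. Jeandel and Vanier \cite{jv} realised the spectrum of any $\Pz$-class with the computable degree $\mathbf 0$ added. Durand and Romashchenko \cite{dr,dr2} realised the upward closure of the spectrum of any $\Pz$-class, using only quasiperiodic tilings.

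Some degrees do have to be added: Jeandel and Vanier proved that the spectrum of a nonempty shift contains $\mathbf 0$ or an upper cone. They conjectured that a spectrum without $\mathbf 0$ is always upward closed \cite{jv}. This would mean that the constructions of \cite{jv} and \cite{dr} already produce all spectra of tile sets. Pavlov and Vanier \cite{pv} found one-dimensional counterexamples, whose spectrum is a cone together with one more degree. By cone avoidance \cite{js} these counterexamples cannot be effectively closed, so they leave the problem for tilings open.

In this paper we solve this problem. We then do the same for the quasiperiodic tilings, which exist for every tile set that tiles the plane \cite{durand}.

We first fix the terminology. A \emph{tile set} $\tau$ is a finite set of unit squares with coloured sides. A \emph{$\tau$-tiling} is a map $\ZZ^2\to\tau$ in which adjacent tiles have the same colour on their common side. The tile set is \emph{aperiodic} if it has tilings and none of them is preserved by a nonzero translation. A \emph{shift} is a closed translation-invariant subset of $A^{\ZZ^d}$, with $A$ finite. It is \emph{effective} if it can be defined by a computably enumerable list of forbidden patterns. A configuration is \emph{quasiperiodic} if each of its patterns occurs in all of its sufficiently large cubes.

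A \emph{$\Pz$-class} is the set of all sequences in $\{0,1\}^\NN$ that avoid a computably enumerable list of forbidden prefixes. For a set $X$ of sequences or configurations, $\Sp(X)$ denotes the set of Turing degrees of its members. Let $(\varphi_e)$ be the standard numbering of the partial computable functions, and put
\[
 Q=\{q\in\{0,1\}^\NN : q(e)\ne\varphi_e(e)\text{ whenever }\varphi_e(e)\text{ is defined}\}.
\]
A degree computes a member of $Q$ if and only if it computes a member of every nonempty $\Pz$-class, see \cite{dh}. These are the \emph{PA degrees}, the degrees of complete consistent extensions of Peano arithmetic. The set $\PA$ of all PA degrees is upward closed and does not contain $\mathbf 0$.

Our main result is the following characterisation.

\begin{theorem}\label{thm-main}
For a nonempty set $S$ of Turing degrees the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is the spectrum of a tile set;
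\item[(ii)] $S$ is the spectrum of an effective shift on $\ZZ^d$ for some $d\ge1$;
\item[(iii)] $S$ is the spectrum of a $\Pz$-class, and $\mathbf 0\in S$ or $\PA\subseteq S$.
\end{enumerate}
Moreover, $S$ is the spectrum of an aperiodic tile set if and only if it is the spectrum of a $\Pz$-class and $\PA\subseteq S$.
\end{theorem}

So translation invariance imposes a single condition on the spectrum of a $\Pz$-class, and the finiteness of the set of rules imposes nothing more. In every dimension $d\ge2$, shifts of finite type, sofic shifts and effective shifts have the same spectra. Here are three concrete consequences of the theorem and its proof.

\begin{corollary}\label{cor}
(a) There is a tile set without computable tilings whose spectrum is not upward closed.

(b) A degree is PA if and only if every aperiodic tile set has a tiling of exactly this degree.

(c) There is an aperiodic tile set that has exactly one computable tiling up to translation, while all its other tilings have PA degree.
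\end{corollary}

Theorem~\ref{thm-main} also shows that containing a cone is not sufficient. The degrees of Martin-L\"of random sequences form the spectrum of a $\Pz$-class and include all degrees above $\mathbf 0'$ (Ku\v cera), but they include neither $\mathbf 0$ nor any low PA degree (Stephan); see \cite{dh}. Hence they do not form the spectrum of an effective shift.

We turn to quasiperiodic tilings. If \emph{all} tilings of an aperiodic tile set are quasiperiodic, the possible spectra are the upward closures of spectra of $\Pz$-classes \cite{jv,dr}. The spectra of single minimal shifts, not assumed effective, are described in \cite{hv,mccarthy}. In general, however, the quasiperiodic tilings of a tile set do not form a closed set, and a different description is needed. Identify binary sequences with subsets of $\NN$. For a $\Pz$-class $P$, let $\Min(P)$ be the set of degrees that can enumerate some member of $P$ that is minimal under inclusion.

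\begin{theorem}\label{thm-qp}
For a set $S$ of Turing degrees the following are equivalent:
\begin{enumerate}
\item[(i)] for some aperiodic tile set, $S$ is the set of degrees of its quasiperiodic tilings;
\item[(ii)] for some nonempty effective shift, $S$ is the set of degrees that compute one of its quasiperiodic configurations;
\item[(iii)] $S=\Min(P)$ for some nonempty $\Pz$-class $P$.
\end{enumerate}
\end{theorem}

This description lets us test the two classical basis theorems of Jockusch and Soare \cite{js}. Every nonempty $\Pz$-class has a member $x$ that is \emph{low}, i.e., $x'\le_T\mathbf 0'$. It also has a member $x$ that is \emph{computably dominated}, i.e., every total $x$-computable function is bounded by a computable one. For quasiperiodic tilings, only the first of these theorems survives.

\begin{theorem}\label{thm-basis}
(a) Every nonempty effective shift contains a low quasiperiodic configuration.

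(b) There is an aperiodic tile set that has a computable tiling but no computably dominated quasiperiodic tiling. Moreover, the horizontal translation of its tilings has no computably dominated almost periodic point.
\end{theorem}

Thus finding a quasiperiodic tiling can be a problem that reduces to no $\Pz$-class at all. For general computable dynamical systems on Cantor space this phenomenon was discovered by Day \cite{day}. He asked whether every such system has a computably dominated almost periodic point \cite[Sect.~8]{day}; part~(b) gives a negative answer. Ballier and Jeandel \cite{bj} earlier constructed a tile set in which no quasiperiodic tiling has a computably bounded quasiperiodicity function. That is a different property, since this function need not be computable from the tiling.

Our tile sets are built by the fixed-point method of Durand, Romashchenko and Shen \cite{drs}, which is also the method of \cite{dr}. Section~\ref{s-fix} puts it in the form we need. Section~\ref{s-pa} shows that aperiodicity forces every PA degree to occur. Section~\ref{s-main} shows that it forces nothing else, and proves Theorem~\ref{thm-main}. Section~\ref{s-qp} proves Theorems~\ref{thm-qp} and~\ref{thm-basis}.

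\section{Self-simulating tilings with labels}\label{s-fix}

It is well known that substitutions can be enforced by local rules; see \cite{mozes,drs}, and \cite{cgpv} for a recent general treatment. Such theorems usually describe a projection of the tilings. We need to control the degrees of the tilings themselves, auxiliary information included. We therefore go through the construction of \cite{drs} and record exactly what it gives.

Put $N_k=2^k$. All intervals below are intervals of integers. A \emph{substitution scheme} consists of nonempty finite sets $\Lambda_k$ of binary words, called \emph{labels}, and maps
\[
 s_k\colon \Lambda_{k+1}\times[0,N_k)^2\to\Lambda_k\qquad(k\ge4),
\]
such that the list $\Lambda_k$ and each value of $s_k$ can be computed in time polynomial in $k$. A position $a\in[0,N_k)^2$ is \emph{quiet} if it belongs to $[N_k/2,\,3N_k/4)^2$.

\begin{proposition}\label{prop-fix}
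For every substitution scheme there are a number $k_0$, a tile set $\tau$, and for each $k\ge k_0$ a finite set of correctly tiled squares, called macro-tiles of rank $k$, with the following properties. The macro-tiles of rank $k_0$ are the tiles of $\tau$. Each macro-tile of rank $k$ has a label in $\Lambda_k$. The macro-tiles and their labels are computable from $k$. Furthermore:
\begin{enumerate}
\item[(H1)] A macro-tile of rank $k+1$ with label $\lambda$ is an $N_k\times N_k$ array of macro-tiles of rank $k$, its children. The child in position $a$ has label $s_k(\lambda,a)$.
\item[(H2)] For each $\lambda\in\Lambda_{k+1}$ and each quiet $a$ there is a macro-tile $B_k(\lambda,a)$ of rank $k$, with label $s_k(\lambda,a)$, that is the child in position $a$ of every macro-tile of rank $k+1$ with label $\lambda$.
\item[(H3)] For each $k\ge k_0$, every $\tau$-tiling splits into a grid of macro-tiles of rank $k$. Every occurrence of a macro-tile of rank $k$ in the tiling is a cell of this grid.
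\end{enumerate}
\end{proposition}

\subsection{Implementing a computation in a square (reminder)}

Fix a deterministic Turing machine $\mathcal U$ with a single one-way infinite tape, universal in the following sense. On an input $c\#\pi\#w$, where $c$ and $\pi$ are binary words, it runs the program $\pi$ on the whole input, with polynomial slowdown.

We put \emph{shades} from a finite set $\Gamma$ on the unit edges of an $N\times N$ square. A \emph{rule} $\Theta$ assigns to each cell $(i,j)$ a set $\Theta(i,j)\subseteq\Gamma^4$ of permitted shades for its left, right, bottom and top edges. A shading is \emph{correct} if it is permitted at every cell.

\begin{lemma}\label{lem-block}
There is a finite set $\Gamma\supseteq\{0,1\}$ with the following property. For all $N=2^k$, $m\ge1$ and $z\in\{0,1,\#\}^*$ with $4m+|z|\le N/8$, there is a rule $\Theta$ such that:
\begin{enumerate}
\item[(a)] in a correct shading, the first $m$ edges of each side of the square (the ports) carry bits, and the other boundary edges carry $0$;
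\item[(b)] given $c_1,c_2,c_3,c_4\in\{0,1\}^m$, there is exactly one correct shading with these words on the left, right, bottom and top ports if $\mathcal U$ accepts $c_1c_2c_3c_4z$ in fewer than $N/8$ steps, and there is none otherwise;
\item[(c)] $\Theta(i,j)=\{(0,0,0,0)\}$ for $i,j\ge N/2$;
\item[(d)] $\Theta(i,j)$ can be computed in time polynomial in $k+m+|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=N/8$. The \emph{computation zone} is $[M,2M)^2$. We join the ports by wires to the first $4m$ bottom edges of the zone. For $0\le a<m$:
\begin{itemize}
\item the wires from the $a$-th left and right ports follow row $a$ to columns $M+a$ and $M+m+a$ respectively, and then go up;
\item the wire from the $a$-th bottom port follows column $a$ to row $m+a$, follows this row to column $M+2m+a$, and goes up;
\item the wire from the $a$-th top port follows column $a$ to row $2m+a$, follows this row to column $M+3m+a$, and goes up.
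\end{itemize}
Wires may cross in a cell, but no two use the same edge. Outside the zone, the rule says that consecutive edges of a wire carry the same bit and all other edges carry $0$.

The zone holds a space-time diagram of $\mathcal U$. A horizontal edge carries a tape symbol, and also the state if the head is there. A vertical edge carries $0$, or the state and direction of a head that crosses it. Such a signal must be emitted by a head in the cell it comes from, and the sides of the zone carry $0$. In the bottom row the first $4m$ symbols are read from the wires; the word $z$, the blanks and the initial head are prescribed by the rule. Each row except the last performs one step, and an accepting head stays idle. The last row admits a head only in the accepting state, and has $0$ on its vertical and top edges.

The ports determine the wires, and the wires determine the zone row by row. This gives (b). The other properties are clear from the layout. \qed
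\end{proof}

\subsection{A tile set that implements a substitution scheme}

We now prove Proposition~\ref{prop-fix}. A \emph{colour of level $k$} is a tuple $(i,j,\lambda,\gamma)$ with $i,j\in[0,N_k)$, $\lambda\in\Lambda_{k+1}\cup\{\bot\}$ and $\gamma\in\Gamma$. Encode these colours by binary words of length $m_k$, where $m_k$ is a polynomial in $k$, with encoding and decoding in polynomial time.

For a program $\pi$ we define tile sets $\tau_k(\pi)$. Given $\lambda\in\Lambda_{k+1}$, take the rule $\Theta$ of Lemma~\ref{lem-block} for
\[
 N=N_k,\qquad m=m_{k+1},\qquad z=\#\pi\#1^k\#\lambda,
\]
or the empty rule if the inequality of the lemma fails. For each $(i,j)$ and each $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)\in\Theta(i,j)$, put in $\tau_k(\pi)$ the tile with left, right, bottom and top colours
\[
 (i,j,\lambda,\gamma_1),\quad (i+1,j,\lambda,\gamma_2),\quad (i,j,\lambda,\gamma_3),\quad (i,j+1,\lambda,\gamma_4).
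\]
Here coordinates are taken modulo $N_k$, and $\lambda$ is replaced by $\bot$ on those sides of the cell $(i,j)$ that lie on the boundary of the square. We say that this tile has \emph{position} $(i,j)$, \emph{parent label} $\lambda$, and \emph{label} $s_k(\lambda,(i,j))$. All three are determined by its colours.

Let $\pi_0$ be the following program: on input $c_1c_2c_3c_4\#\pi\#1^k\#\lambda$, accept if and only if $c_1,\dots,c_4$ encode the colours of a tile of $\tau_{k+1}(\pi)$ with label $\lambda$. This program only inspects a rule in which $\pi$ is written; it never runs $\pi$. By Lemma~\ref{lem-block}(d) it works in polynomial time.

Put $\tau_k=\tau_k(\pi_0)$. Since $N_k$ grows exponentially, we can choose $k_0\ge4$ so that for all $k\ge k_0$ and $\lambda\in\Lambda_{k+1}$ the inequality of Lemma~\ref{lem-block} holds, and $\mathcal U$ halts in fewer than $N_k/8$ steps on all inputs $c_1c_2c_3c_4\#\pi_0\#1^k\#\lambda$ with $|c_i|=m_{k+1}$.

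Let $k\ge k_0$. A \emph{block} is an $N_k\times N_k$ square correctly tiled by $\tau_k$, in which the tile at $(i,j)$ has position $(i,j)$. Because of the coordinates, every $\tau_k$-tiling splits uniquely into a grid of blocks. All tiles of a block have the same parent label $\lambda$. By Lemma~\ref{lem-block}(b), the ports of the block spell a tile of $\tau_{k+1}$ with label $\lambda$. Conversely, each tile of $\tau_{k+1}$ is spelled by exactly one block: its label gives $\lambda$, and the shading is then unique. The boundary colours of a block contain only coordinates and port bits, so two blocks match if and only if the corresponding tiles match.

Set $\tau=\tau_{k_0}$. A macro-tile of rank $k$ is the square obtained from a tile of $\tau_k$ by replacing tiles with blocks $k-k_0$ times. Different tiles give different macro-tiles, so a macro-tile inherits the label and the position of its tile. Property (H1) is now immediate. By Lemma~\ref{lem-block}(c), exactly one tile of $\tau_k$ has a given quiet position and a given parent label; this gives (H2).

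The grids in (H3) are obtained by repeated splitting into blocks. The last assertion of (H3) follows by induction on the rank. Indeed, an occurrence of a macro-tile of rank $k+1$ consists of cells of the grid of rank $k$, and their positions show that they form a block. This proves Proposition~\ref{prop-fix}. \qed

\subsection{Threads and approximations}\label{ss-threads}

By (H3), the grids in a $\tau$-tiling are unique and nested. A period of the tiling must preserve all of them, so it is zero. Also, a tiling computes the sequence of labels of its macro-tiles that contain the origin.

A \emph{thread} is a sequence $(\lambda_k,a_k)_{k\ge k_0}$, where $\lambda_k\in\Lambda_k$, the position $a_k\in[0,N_k)^2$ is quiet, and $\lambda_k=s_k(\lambda_{k+1},a_k)$. Given a thread, put $B_k=B_k(\lambda_{k+1},a_k)$. By (H2), $B_k$ has label $\lambda_k$ and is the child of $B_{k+1}$ in position $a_k$. Place $B_{k_0}$ at the origin. A quiet child has siblings on all sides, so the nested squares $B_k$ exhaust the plane. We call their union the \emph{tiling of the thread}. It is computable from the thread. In particular, $\tau$ is aperiodic whenever a thread exists.

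Our labels will be approximations to $\Pz$-classes. Put $\ell(k)=\lfloor\log_2k\rfloor$. For a nonempty $\Pz$-class $P$, fix a machine that enumerates its forbidden prefixes. Let $P[k]$ be the set of words of length $\ell(k)$ that have no prefix enumerated in the first $k$ steps. This set is nonempty, has at most $k$ elements, and can be listed in time polynomial in $k$. Truncation to length $\ell(k)$ maps $P[k+1]$ into $P[k]$. A sequence belongs to $P$ if and only if its prefix of length $\ell(k)$ is in $P[k]$ for all $k\ge k_0$. Consequently,
\begin{equation}\label{eq-limit}
 \text{if $u_i\in P[k_i]$, $k_i\to\infty$ and $u_i\to p$ pointwise, then $p\in P$.}
\end{equation}

\section{Aperiodicity and PA degrees}\label{s-pa}

We begin the proof of the main theorem with the necessary condition.

\begin{theorem}\label{thm-pa}
A nonempty effective shift on $\ZZ^d$ without finite orbits contains a configuration of every PA degree.
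\end{theorem}

Any PA degree computes some configuration. The point is to find one that also computes the oracle. We code the oracle by comparing the surroundings of different occurrences of a pattern. This idea is due to Jeandel and Vanier \cite{jv}, who used it for minimal shifts; Pavlov and Vanier \cite{pv} extended it to recurrent sequences. Day \cite{day} showed that weak K\"onig's lemma yields recurrent points, and for $d=1$ the theorem can be assembled from these two facts. The argument below uses invariant measures and works in all dimensions.

Let $C_n=[-n,n]^d$. The \emph{language} of a shift, or of a configuration, is the set of patterns on the cubes $C_n$ that occur in it. We write $[w]$ for the set of configurations that extend a pattern $w$, and $(\sigma^gy)(h)=y(g+h)$.

\begin{lemma}\label{lem-code}
Let $Y$ be a shift without finite orbits that is the support of an invariant probability measure $\mu$. If an oracle $D$ enumerates the language of $Y$, then $Y$ contains a configuration Turing equivalent to $D$.
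\end{lemma}

\begin{proof}
Order the patterns on each cube lexicographically. Let $w$ be a pattern on $C_n$ from the language of $Y$, let $y\in[w]$, and let $r>n$. Call $g\in C_r$ an \emph{$r$-rival} of $y$ if
\[
 \sigma^gy\in[w]\quad\text{and}\quad(\sigma^gy)|_{C_r}\ne y|_{C_r}.
\]
Let $r(y)$ be the least $r$ for which $y$ has an $r$-rival, if there is one. For $r=r(y)$, put $b(y)=1$ if $y|_{C_r}>(\sigma^gy)|_{C_r}$ for all $r$-rivals $g$, and $b(y)=0$ otherwise. Whether $r(y)=r$, and if so the value of $b(y)$, can be computed from $w$ and $y|_{C_{2r}}$. We call $y|_{C_{2r(y)}}$ a \emph{$b(y)$-extension} of $w$.

We claim that the language of $Y$ contains both a $0$-extension and a $1$-extension of $w$. First we find a configuration with a rival. The set $Y\cap[w]$ has positive measure, and $\ZZ^d$ has countably many subgroups. So for some subgroup $H$, the set $E$ of points of $Y\cap[w]$ with stabiliser $H$ has positive measure. The index of $H$ is infinite, since $Y$ has no finite orbits. The translates of $E$ by representatives of the cosets of $H$ therefore cannot be pairwise disjoint. Hence there are $y\in E$ and $g\notin H$ with $\sigma^gy\in E$. As $\sigma^gy\ne y$, the vector $g$ is an $r$-rival of $y$ for large $r$.

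Now let $r$ be the least value of $r(y)$ on $Y\cap[w]$, and let $Z$ be the set of points of $Y\cap[w]$ where it is attained. If $g$ is an $r$-rival of $y\in Z$, then $-g$ is an $r$-rival of $\sigma^gy$, so $\sigma^gy\in Z$. It follows that a point of $Z$ with the largest restriction to $C_r$ has $b=1$, and a point with the smallest restriction has $b=0$. This proves the claim.

Regard $D$ as a binary sequence and fix $w_0$ in the language. Let $w_{i+1}$ be the first $D(i)$-extension of $w_i$ that appears in the $D$-enumeration of the language. The supports grow, so $y=\bigcup_iw_i$ is a configuration of $Y$, and $y\le_TD$. Conversely, from $y$ and $w_i$ we find $r(y)$ and $b(y)$ for the pattern $w_i$ by a search. This gives $D(i)$ and $w_{i+1}$. Hence $D\le_Ty$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-pa}]
Let $X$ be the shift. An invariant probability measure on $X$ is the same as an assignment of a number $\mu[w]\in[0,1]$ to every finite pattern $w$, subject to four kinds of equations:
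\begin{itemize}
\item the empty pattern gets $1$;
\item the value of a pattern is the sum of the values of its extensions to any one further cell;
\item translates of a pattern get the same value;
\item forbidden patterns get $0$.
\end{itemize}
Represent the numbers by binary expansions, interleaved into one sequence. The equations can be enumerated, and the failure of one of them is visible from finitely many digits. So the representations form a $\Pz$-class. It is nonempty by the Krylov--Bogolyubov theorem.

An oracle $D$ of PA degree thus computes an invariant measure $\mu$ on $X$. Then $D$ enumerates the cubic patterns $w$ with $\mu[w]>0$. They form the language of the support $Y\subseteq X$ of $\mu$, and Lemma~\ref{lem-code} applies. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{s-main}

We now show that the PA degrees are the only ones that have to be added to a spectrum. The following statement also contains Simpson's theorem on Medvedev degrees.

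\begin{theorem}\label{thm-real}
For every nonempty $\Pz$-class $P$ there are an aperiodic tile set, with set of tilings $X$, and computable maps $\psi\colon X\to P$ and $P\to X$, $p\mapsto x_p$, such that
\begin{enumerate}
\item[(i)] $\psi(x_p)=p$ for all $p\in P$;
\item[(ii)] every tiling is a translate of some $x_p$ or has PA degree.
\end{enumerate}
In particular, $\Sp(X)=\Sp(P)\cup\PA$.
\end{theorem}

Let us explain the idea first. In a hierarchical tiling one can choose, at each rank, which child contains the origin. These choices can code any sequence, which is why the spectra in \cite{dr} are upward closed. We mark one nested sequence of macro-tiles with a star. A tiling that contains a star has no choices left, apart from a translation. A tiling without stars keeps all the choices, but has to spell out a member of $Q$.

A starred tiling also contains arbitrarily large unstarred macro-tiles, and each of them carries an approximation to a member of $Q$. But nothing compares the approximations in children of different starred macro-tiles. So they can be chosen computably.

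\begin{proof}
Define a substitution scheme with labels
\[
 \Lambda_k=P[k]\times(Q[k]\cup\{*\}).
\]
Let $q_k$ be the lexicographically first word of $Q[k]$, and let $o_k$ be the quiet position $(N_k/2,N_k/2)$. Writing a bar for truncation to length $\ell(k)$, put
\[
 s_k((u,v),a)=
 \begin{cases}
 (\bar u,\bar v)&\text{if }v\ne*,\\
 (\bar u,*)&\text{if }v=*\text{ and }a=o_k,\\
 (\bar u,q_k)&\text{if }v=*\text{ and }a\ne o_k.
 \end{cases}
\]
Take the tile set given by Proposition~\ref{prop-fix}. Call a macro-tile \emph{starred} if the second component of its label is $*$.

In any tiling $x$, the first components of the labels of the macro-tiles containing the origin extend one another. Their union is a member of $P$, which we denote by $\psi(x)$. For $p\in P$, let $u_k$ be its prefix of length $\ell(k)$. Then $((u_k,*),o_k)_{k\ge k_0}$ is a thread; let $x_p$ be its tiling. By Section~\ref{ss-threads}, both maps are computable and the tile set is aperiodic. Clearly (i) holds.

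To prove (ii), let $x$ be a tiling. Suppose that it contains a starred macro-tile, of rank $k$ say. By the definition of $s_k$, its parent is starred, and it occupies position $o_k$ in that parent. By induction the same holds for all its ancestors. The first components $u_j$ of their labels are prefixes of one sequence $p\in P$. By (H2), the ancestor of rank $j\ge k$ is $B_j((u_{j+1},*),o_j)$. These are the squares that make up $x_p$, nested in the same way, and they exhaust the plane. So $x$ is a translate of $x_p$.

Suppose instead that $x$ contains no starred macro-tile. Then the second components of the labels of the macro-tiles containing the origin are words $v_k\in Q[k]$ that extend one another. Their union is a member of $Q$ computable from $x$. So $x$ has PA degree.

Finally, $x_p\equiv_Tp$ by (i). Together with (ii) this gives $\Sp(P)\subseteq\Sp(X)\subseteq\Sp(P)\cup\PA$. Theorem~\ref{thm-pa} gives $\PA\subseteq\Sp(X)$. \qed
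\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
The implication (i)$\Rightarrow$(ii) is trivial. An effective shift is computably homeomorphic to a $\Pz$-class. If it has a finite orbit, it has a computable configuration; otherwise Theorem~\ref{thm-pa} applies. This proves (ii)$\Rightarrow$(iii), and also the ``only if'' part of the last assertion.

Let $S=\Sp(P)$ for a $\Pz$-class $P$. If $\PA\subseteq S$, then Theorem~\ref{thm-real} gives an aperiodic tile set with spectrum $S$. This proves the ``if'' part of the last assertion and one case of (iii)$\Rightarrow$(i). The other case, $\mathbf 0\in S$, is the theorem of Jeandel and Vanier \cite{jv}: every $\Pz$-class with a computable member has the same spectrum as some tile set. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor}]
Part (b) follows from Theorem~\ref{thm-pa} and from Theorem~\ref{thm-real} with $P=Q$. Part (c) is Theorem~\ref{thm-real} with $P=\{000\ldots\}$.

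For (a), we use a theorem of Jockusch and Soare \cite{js}: there is an infinite $\Pz$-class $P$ whose members are pairwise Turing incomparable. No member of $P$ is computable. So Theorem~\ref{thm-real} gives a tile set without computable tilings, with spectrum $\Sp(P)\cup\PA$. Fix $p\in P$. Removing from $P$ a small enough cylinder around $p$ leaves a nonempty $\Pz$-class with no $p$-computable member. Hence $p$ does not have PA degree.

We claim that $p\oplus G$ has PA degree only for a meagre set of sequences $G$. Otherwise, for some oracle machine $\Phi$, the set of $G$ with $\Phi^{p\oplus G}\in Q$ is dense in some cylinder $[\rho]$. Given $e$, search for a word $\rho'$ extending $\rho$ such that $\Phi^{p\oplus\rho'}(e)$ halts, and output the result. By density the search succeeds, and the result is a bit different from $\varphi_e(e)$. So $p$ computes a member of $Q$, a contradiction.

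Thus there is $G\not\le_Tp$ such that the degree of $p\oplus G$ is not PA. This degree is strictly above that of $p$, so it is not in $\Sp(P)$ either. \qed
\end{proof}

\section{From all tilings to quasiperiodic tilings}\label{s-qp}

A nonempty shift is \emph{minimal} if it contains no smaller nonempty shift. We use three standard facts. Every nonempty shift contains a minimal one. A configuration is quasiperiodic if and only if its orbit closure is minimal. A minimal shift is the support of each of its invariant probability measures.

Call a tiling \emph{horizontally quasiperiodic} if each of its patterns recurs at the same height, with bounded gaps, in both directions. These tilings are the almost periodic points of the horizontal translation. (For a homeomorphism of a compact space, the one-sided definition used in \cite{day} is equivalent to the two-sided one.)

\subsection{Proof of Theorem~\ref{thm-qp}}

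\emph{(i)$\Rightarrow$(ii).} Suppose that $D$ computes a quasiperiodic tiling $x$ of an aperiodic tile set. Then $D$ enumerates the language of the orbit closure of $x$, which is a minimal shift without finite orbits. By Lemma~\ref{lem-code} there is a quasiperiodic tiling Turing equivalent to $D$. So for an aperiodic tile set, the sets of degrees described in (i) and (ii) coincide.

\smallskip\noindent
\emph{(ii)$\Rightarrow$(iii).} Let $X$ be a nonempty effective shift. Number the patterns on the cubes $C_n$. Let $P$ be the class of all sets $L$ of patterns that include the language of some $x\in X$. By compactness, $L\notin P$ if and only if for some $n$ every pattern on $C_n$ contains either a forbidden pattern enumerated within $n$ steps or a cubic pattern outside $L$. So $P$ is a nonempty $\Pz$-class.

Every member of $P$ includes the language of a minimal shift contained in $X$. These languages belong to $P$ and are pairwise incomparable. Hence they are exactly the minimal members of $P$. A quasiperiodic configuration of $X$ enumerates such a language. Conversely, from an enumeration of such a language we compute a sequence of patterns on $C_0,C_1,\dots$, each extending the previous one. Their union is a quasiperiodic configuration of $X$. So the set described in (ii) is $\Min(P)$.

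\smallskip\noindent
\emph{(iii)$\Rightarrow$(i).} Let $P$ be a nonempty $\Pz$-class. Put $\Lambda_k=P[k]$, and regard its elements as subsets of $[0,\ell(k))$. For $\lambda\in\Lambda_{k+1}$, let $\nu_0,\dots,\nu_{n-1}$ be the elements of $\Lambda_k$ that are subsets of $\lambda$, in lexicographic order. The truncation of $\lambda$ is one of them, so $1\le n\le k\le N_k/4$. Define
\[
 s_k(\lambda,(i,j))=\nu_{i\bmod n}.
\]
Each of these labels occurs in every row of the array, and also in some quiet position. Let $\tau_P$ be the tile set given by Proposition~\ref{prop-fix}. Every sequence $\lambda_{k_0}\subseteq\lambda_{k_0+1}\subseteq\cdots$ with $\lambda_k\in\Lambda_k$ can be completed computably to a thread. The prefixes of a member of $P$ form such a sequence, so $\tau_P$ is aperiodic.

\begin{lemma}\label{lem-sub}
Let $B$ be a macro-tile of rank $j$ with label $\lambda$, and let $\nu\in\Lambda_k$, where $k_0\le k<j$. If $\nu\not\subseteq\lambda$, then $B$ has no descendant of rank $k$ with label $\nu$. If $\nu\subseteq\lambda$, then every row of tiles of $B$ meets such a descendant.
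\end{lemma}

\begin{proof}
The label of a child is a subset of the label of its parent. This proves the first assertion. For the second, descend along the given row. At each rank $i=j-1,\dots,k+1$ choose a child with label $\lambda\cap[0,\ell(i))$, and at rank $k$ choose a child with label $\nu$. \qed
\end{proof}

\begin{lemma}\label{lem-down}
Every $\tau_P$-tiling that is quasiperiodic or horizontally quasiperiodic enumerates a minimal member of $P$.
\end{lemma}

\begin{proof}
Let $x$ be such a tiling. Let $A_k$ be its macro-tile of rank $k$ that contains the origin, and let $\lambda_k$ be the label of $A_k$. The sets $\lambda_k$ increase, and $x$ enumerates their union $T$. By \eqref{eq-limit}, $T\in P$.

Suppose that $T'\in P$ is a proper subset of $T$. Fix $k$ with $\lambda_k\not\subseteq T'$, and let $j>k$. The label $T'\cap[0,\ell(j))\in\Lambda_j$ is a subset of $\lambda_i$ for large $i$. By Lemma~\ref{lem-sub}, applied to $A_i$, the row through the origin meets a macro-tile of rank $j$ with this label. By the same lemma and (H3), this macro-tile contains no occurrence of $A_k$. Thus the row through the origin meets arbitrarily large macro-tiles free of $A_k$. This contradicts both kinds of quasiperiodicity. \qed
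\end{proof}

\begin{lemma}\label{lem-up}
If $D$ enumerates a minimal member $T$ of $P$, then $D$ computes a quasiperiodic $\tau_P$-tiling.
\end{lemma}

\begin{proof}
Let $T_s$ be the part of $T$ enumerated in $s$ steps. For each $k$, the set $T_s\cap[0,\ell(k))$ belongs to $P[k]$ for all large $s$. So $D$ computes an increasing sequence of stages $s(k)$ such that
\[
 \lambda_k=T_{s(k)}\cap[0,\ell(k))\in\Lambda_k.
\]
These sets increase. Complete them to a thread, and let $x=\bigcup_kB_k$ be its tiling. Then $x\le_TD$. Every macro-tile of $x$ is a descendant of some $B_k$, so its label is a subset of $T$.

Fix $k$. We claim that for some $j>k+1$, every $\nu\in\Lambda_j$ with $\nu\subseteq T$ includes $\lambda_{k+1}$. Otherwise there is $n\in\lambda_{k+1}$ such that, for infinitely many $j$, some $\nu_j\in P[j]$ is a subset of $T\setminus\{n\}$. By \eqref{eq-limit}, a limit point of these sets is a member of $P$ contained in $T\setminus\{n\}$. This contradicts the minimality of $T$.

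For this $j$, Lemma~\ref{lem-sub} shows that every macro-tile of rank $j$ in $x$ has a descendant of rank $k+1$ with label $\lambda_{k+1}$. By (H2), this descendant contains a copy of $B_k$. So $B_k$ occurs in all large enough squares of $x$. Every pattern of $x$ lies in some $B_k$, and hence $x$ is quasiperiodic. \qed
\end{proof}

By Lemmas~\ref{lem-down} and~\ref{lem-up}, the degrees that compute a quasiperiodic $\tau_P$-tiling form the set $\Min(P)$. As shown in the proof of (i)$\Rightarrow$(ii), they are exactly the degrees of the quasiperiodic $\tau_P$-tilings. This proves Theorem~\ref{thm-qp}. \qed

\subsection{Proof of Theorem~\ref{thm-basis}}

Both parts now reduce to statements about minimal members of $\Pz$-classes. The first combines the forcing argument of \cite{js} with a generic enumeration, as in Soskov's jump inversion theorem \cite{soskov}.

\begin{lemma}\label{lem-low}
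For every nonempty $\Pz$-class $P$, the set $\Min(P)$ contains a low degree.
\end{lemma}

\begin{proof}
Let $U_e$ be the class of sets that include some member of the $e$-th computably enumerable family of finite sets. It is effectively open and closed under supersets. Put $P_0=P$. Let $P_{e+1}=P_e\setminus U_e$ if this class is nonempty, and $P_{e+1}=P_e$ otherwise. The oracle $\mathbf 0'$ decides which case occurs.

By compactness there is $T\in\bigcap_eP_e$. Any such $T$ belongs to $U_e$ exactly when the second case occurs at step $e$. So $\mathbf 0'$ decides whether $T\in U_e$. The classes $\{T:n\in T\}$ are among the $U_e$, so $T$ is unique and $T\le_T\mathbf 0'$. A member of $P$ contained in $T$ avoids every $U_e$ that $T$ avoids. It therefore lies in all $P_e$ and equals $T$. Thus $T$ is minimal.

We build a function $f\colon\NN\to T\cup\{*\}$ by finite extensions. Let $\rho$ be the finite sequence built before step $e$. Ask whether $\rho$ has a finite extension with values in $T\cup\{*\}$ on which the $e$-th oracle machine halts on input $e$. This question has the form ``$T\in U_{e'}$'', with $e'$ computable from $e$ and $\rho$. If the answer is yes, find such an extension and pass to it. In either case, then append $e$ if $e\in T$, and $*$ otherwise.

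The function $f$ enumerates $T$. The construction is computable in $\mathbf 0'$, and $e\in f'$ exactly when the answer at step $e$ is yes. So $f$ is low. \qed
\end{proof}

\begin{lemma}\label{lem-dom}
There is a $\Pz$-class $P$ with $\NN\in P$ such that no degree in $\Min(P)$ is computably dominated.
\end{lemma}

\begin{proof}
We enumerate nonempty finite sets, called \emph{edges}, and let $P$ be the class of sets that meet every edge. This is a $\Pz$-class containing $\NN$. If $T\in P$ is minimal, then
\begin{equation}\label{eq-just}
 \text{for every $v\in T$ there is an edge $E$ with $E\cap T=\{v\}$.}
\end{equation}

The edges are produced by processes indexed by pairs $(e,n)\in\NN^2$. They run in parallel with a common clock, and at most one edge is output at each time. Each process has its own numbers $z,y_0,y_1,\dots$, not used by any other process. Put $E_i=\{z,y_i\}$. Process $(e,n)$ outputs $E_0$ and then performs the following round for $i=1,2,\dots$:
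\begin{enumerate}
\item output $E_i$, and let $s$ be the time at which this happens;
\item wait until the computation of $\varphi_e(s)$ has halted and the clock exceeds $\varphi_e(s)$;
\item output $\{y_{i-1}\}$;
\item if $\varphi_n(n)$ halts within $i$ steps, output $\{z\}$ and stop.
\end{enumerate}

Suppose that a computably dominated oracle $D$ enumerates a minimal $T\in P$, one element at a time. For an edge $E_i$ output by a process, let $c(E_i)$ be the first of its elements to appear in this enumeration. It exists, and $D$ can find it. Say that the process \emph{switches at $i$} if it outputs $E_i$ and
\[
 c(E_{i-1})=y_{i-1},\qquad c(E_i)=z.
\]
In that case both elements of $E_{i-1}$ belong to $T$. The only other edge that can contain $y_{i-1}$ is $\{y_{i-1}\}$. By \eqref{eq-just}, this edge is eventually output.

Define a function $h$ as follows. If at time $s$ some process outputs an edge $E_i$ with $i\ge1$ and switches at $i$, let $h(s)$ be the time at which it outputs $\{y_{i-1}\}$. Otherwise let $h(s)=0$. Then $h$ is total and $D$-computable. So there is $e$ such that $\varphi_e$ is total and $h(s)\le\varphi_e(s)$ for all $s$. For this $e$, no process $(e,n)$ ever switches, because step~2 would give $h(s)>\varphi_e(s)$.

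If $\varphi_n(n)$ does not halt, process $(e,n)$ outputs all the edges $\{y_i\}$ and never outputs $\{z\}$. By \eqref{eq-just}, $z\notin T$, and so $c(E_0)=y_0$.

If $\varphi_n(n)$ halts, the process stops in some round $i$, and $z\in T$. The only edge containing $y_i$ is $E_i$, so $y_i\notin T$ by \eqref{eq-just}. Hence $c(E_i)=z$. As there are no switches, $c(E_{i-1})=\dots=c(E_0)=z$.

Thus $D$ decides the halting problem by computing $c(E_0)$ for process $(e,n)$. Then $D$ computes the function that maps $n$ to the running time of $\varphi_n(n)$, or to $0$ if there is none. This function has no computable bound, a contradiction. \qed
\end{proof}

Part (a) of Theorem~\ref{thm-basis} follows from Lemma~\ref{lem-low} and the implication (ii)$\Rightarrow$(iii) of Theorem~\ref{thm-qp}. For part (b), take the tile set $\tau_P$ for the class $P$ of Lemma~\ref{lem-dom}. Since $\NN\in P$, the labels $\lambda_k=[0,\ell(k))$ give a computable thread, and hence a computable tiling. By Lemma~\ref{lem-down}, every quasiperiodic or horizontally quasiperiodic tiling has its degree in $\Min(P)$, so it is not computably dominated. \qed

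\begin{thebibliography}{99}

\bibitem{bj}
Ballier, A., Jeandel, E.: Computing (or not) quasi-periodicity functions of tilings. In: Journ\'ees Automates Cellulaires (JAC 2010), pp. 54--64 (2010)

\bibitem{berger}
Berger, R.: The undecidability of the domino problem. Mem. Amer. Math. Soc. 66 (1966)

\bibitem{cgpv}
Callard, A., Guillon, P., Paviet Salomon, L., Vanier, P.: Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207 (2026)

\bibitem{day}
Day, A.R.: On the strength of two recurrence theorems. J. Symbolic Logic 81 (2016). arXiv:1305.5858

\bibitem{dh}
Downey, R.G., Hirschfeldt, D.R.: Algorithmic Randomness and Complexity. Springer (2010)

\bibitem{durand}
Durand, B.: Tilings and quasiperiodicity. Theoret. Comput. Sci. 221, 61--75 (1999)

\bibitem{dr}
Durand, B., Romashchenko, A.: Quasiperiodicity and non-computability in tilings. In: MFCS 2015, pp. 218--230 (2015). arXiv:1504.06130

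\bibitem{dr2}
Durand, B., Romashchenko, A.: The expressiveness of quasiperiodic and minimal shifts of finite type. Ergodic Theory Dynam. Systems 41 (2021). arXiv:1802.01461

\bibitem{drs}
Durand, B., Romashchenko, A., Shen, A.: Fixed-point tile sets and their applications. J. Comput. System Sci. 78, 731--764 (2012)

\bibitem{hanf}
Hanf, W.: Nonrecursive tilings of the plane I. J. Symbolic Logic 39, 283--285 (1974)

\bibitem{hv}
Hochman, M., Vanier, P.: Turing degree spectra of minimal subshifts. In: CSR 2017. arXiv:1408.6487

\bibitem{jv}
Jeandel, E., Vanier, P.: Turing degrees of multidimensional SFTs. Theoret. Comput. Sci. 505, 81--92 (2013). arXiv:1108.1012

\bibitem{js}
Jockusch, C.G., Soare, R.I.: $\Pz$ classes and degrees of theories. Trans. Amer. Math. Soc. 173, 33--56 (1972)

\bibitem{mccarthy}
McCarthy, E.: Cototal enumeration degrees and their applications to effective mathematics. Proc. Amer. Math. Soc. 146 (2018)

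\bibitem{mozes}
Mozes, S.: Tilings, substitution systems and dynamical systems generated by them. J. Analyse Math. 53, 139--186 (1989)

\bibitem{myers}
Myers, D.: Nonrecursive tilings of the plane II. J. Symbolic Logic 39, 286--294 (1974)

\bibitem{pv}
Pavlov, R., Vanier, P.: The relationship between word complexity and computational complexity in subshifts. Discrete Contin. Dyn. Syst. 41 (2021). arXiv:1903.04325

\bibitem{simpson}
Simpson, S.G.: Medvedev degrees of two-dimensional subshifts of finite type. Ergodic Theory Dynam. Systems 34 (2014)

\bibitem{soskov}
Soskov, I.N.: A jump inversion theorem for the enumeration jump. Arch. Math. Logic 39, 417--437 (2000)

\end{thebibliography}

\end{document}
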